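# Infinitely many knotted Legendrian surfaces with g+1 Reeb chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell constructed $g+1$ pairwise non-isotopic Legendrian surfaces of genus $g$ in $\mathbb R^5$ with vanishing Maslov class and $g+1$ transverse Reeb chords. We show that for every $g\ge2$ there are infinitely many. Infinitely many of them have a generating family, and infinitely many have no augmentation over $\mathbb Z_2$. For $g=1$ we construct a third example.

## 1. Introduction

Legendrian surfaces in $\mathbb R^5=J^1\mathbb R^2$ are closed, connected and orientable. Generating families are linear at infinity, and augmentations are graded.

### Previous results

Dimitroglou Rizell [DR, Theorem 1.1] constructed pairwise non-isotopic surfaces $L_{g,0},\dots,L_{g,g}$ of genus $g$, with vanishing Maslov class and $g+1$ transverse Reeb chords. Only the standard surface $L_{g,0}$ has a generating family or an augmentation over $\mathbb Z_2$. The number $g+1$ is the lower bound conjectured by Arnold. That bound fails in general [Sa], but it holds for surfaces carrying a suitable sheaf [Li].

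Cubic planar graphs give many more Legendrian surfaces [TZ, CM], but only finitely many in each genus. Augmentation counts for these surfaces and for the $L_{g,k}$ appear in [RS3]. Infinite families of fixed genus are constructed in [EES, DRG], without a bound on the number of chords. Hughes and Roy [HR] conjecture that doubles of Lagrangian fillings give further infinite families. I know of no earlier infinite family, in any genus, with vanishing Maslov class and $g+1$ chords.

### New results

**Theorem A.** *For every $g\ge2$ there are Legendrian surfaces $\Lambda_{g,n}\subset\mathbb R^5$, $n=1,2,\dots$, of genus $g$ and vanishing Maslov class, with the following properties.*

1. *$\Lambda_{g,n}$ has exactly $g+1$ Reeb chords. All are transverse, one has degree $2$, and $g$ have degree $1$.*
2. *$\Lambda_{g,n}$ and $\Lambda_{g,n'}$ are not Legendrian isotopic if $n\ne n'$.*
3. *Every chord generic surface Legendrian isotopic to $\Lambda_{g,n}$ has at least $g+1$ chords.*
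4. *The following are equivalent: $n\equiv1 \pmod 3$; $\Lambda_{g,n}$ has a generating family; the Legendrian contact homology DGA of $\Lambda_{g,n}$ has an augmentation over $\mathbb Z_2$.*

We distinguish the surfaces by counting sheaves. A Legendrian $\Lambda$ determines the cone
$$\widehat\Lambda=\{(\mathbf x,z;-\tau\mathbf p,\tau):(\mathbf x,\mathbf p,z)\in\Lambda,\ \tau>0\}\subset T^*\mathbb R^3 .$$
For a field $k$, consider the compactly supported $F\in D^b(k_{\mathbb R^3})$ whose microsupport $SS(F)$ equals $\widehat\Lambda$ off the zero section, and which are simple (of microlocal rank one). Let $\mathcal M(\Lambda;k)$ be the set of such $F$ up to isomorphism and shift.

Define polynomials in $t,d$ by $U_0=0$, $U_1=1$ and $U_{j+1}=tU_j-dU_{j-1}$.

**Theorem B.** *For every prime power $q$,*
$$|\mathcal M(\Lambda_{g,n};\mathbb F_q)|=(q-1)^{g-2}\cdot\#\{(t,d)\in\mathbb F_q\times\mathbb F_q^\times:\ U_nU_{n+1}\neq0\}.$$
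*If $q\equiv1\pmod{n(n+1)}$, this equals $(q-1)^{g-1}(q-n)$.*

In genus one I do not obtain infinitely many examples, but the count in [DR] can still be improved.

**Theorem C.** *There is a Legendrian torus with vanishing Maslov class and two transverse Reeb chords that is Legendrian isotopic to neither $L_{1,0}$ nor $L_{1,1}$.*

### Results used

Besides basic microlocal sheaf theory [KS], we use the following.

* **(T1)** A Legendrian isotopy induces a bijection of the sets $\mathcal M(\,\cdot\,;k)$ ([GKS]; see [STZ, §4]).
* **(T2)** If $\Lambda$ is chord generic and $\mathcal M(\Lambda;k)\neq\emptyset$, then $\Lambda$ has at least $\frac12\sum_i b_i(\Lambda;k)$ chords [Li].
* **(T3)** Having a generating family is invariant under Legendrian isotopy (Chekanov's persistence theorem; see [ST]).
* **(T4)** A surface with a generating family has an augmentation over $\mathbb Z_2$ [RS1, Theorem 1.1]. For a surface of Maslov class zero, the construction of [RS2, Theorem 1.1] turns such an augmentation into an element of $\mathcal M(\Lambda;\mathbb F_2)$.

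(T3) and (T4) are used only for Theorem A(4).

Two-sheeted weaves, and the description of their sheaves by lines attached to faces, are due to Treumann and Zaslow [TZ]; see also [CZ]. The idea of iterating a Legendrian loop comes from [K, CG, CN]. The quotient sheaf in §4 is a form of Guillermou's doubling [G]. The main new step is the isotopy in §3, which reaches $g+1$ chords however many times the loop is iterated.

## 2. The surfaces

### Weave functions

A *weave function* on a surface is a continuous function $\varphi\ge0$, smooth where positive, which near each zero has one of two forms:

* $|y|$, in smooth coordinates $(x,y)$;
* $|\operatorname{Re}\zeta^{3/2}|$, in a smooth complex coordinate $\zeta$.

Its zero set is a trivalent graph. By a critical point of $\varphi$ we mean one in $\{\varphi>0\}$.

Let $u$ and $\kappa>0$ be smooth. The front $z=u\pm\kappa\varphi$ lifts to an embedded Legendrian that depends smoothly on $(u,\kappa)$. Near a vertex it is parametrized by $\zeta=v^2$, $z=u+\kappa\operatorname{Re}v^3$. This Legendrian is a double cover of the base, branched at the vertices. Its Reeb chords are the critical points of $\kappa\varphi$.

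The next lemma is Lagrangian surgery in the form of [CZ, Theorem 4.21], with control of critical points.

**Lemma 2.1.** *Let $\psi$ have a nondegenerate saddle with value $0$, and choose two opposite quadrants there. Then $|\psi|$ can be changed in an arbitrarily small disc to a weave function with no critical points in that disc. The node of $\{\psi=0\}$ is replaced by two vertices joined by an edge that separates the chosen quadrants.*

*Proof.* Choose a complex coordinate $w$ with $\psi=\pm\frac12\operatorname{Re}w^2$, such that the chosen quadrants contain the imaginary axis. For $w=\cosh(\alpha+i\beta)$ put
$$\Phi(w)=\Big|\operatorname{Re}\int_1^w\sqrt{v^2-1}\,dv\Big|=\tfrac14\,|\sinh2\alpha\cos2\beta-2\alpha| .$$
This is a weave function with vertices $\pm1$ and no critical points. Its zero set consists of $[-1,1]$ and four arcs asymptotic to the diagonals.

Off $[-1,1]$ we have $\Phi=|\psi_1|$, where $\psi_1=\frac12\operatorname{Re}w^2+O(\log|w|)$ is harmonic. Hence $\delta^2\psi_1(w/\delta)\to\frac12\operatorname{Re}w^2$ in $C^1$ on any fixed annulus as $\delta\to0$. Interpolate between these two functions on a small annulus, and use $\delta^2\Phi(w/\delta)$ inside it. For small $\delta$ the annulus contains no critical point, and the zero set crosses it in four arcs. ∎

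**Lemma 2.2.** *The function $|y|$ can be changed in an arbitrarily small disc about the origin to a weave function with two vertices and exactly one critical point, a nondegenerate maximum. One can arrange either that (a) a bigon is inserted in the edge $y=0$, or that (b) some edge has the same face on both sides.*

*Proof.* Choose a compactly supported nonincreasing function $b\geq0$ on $[0,\infty)$ such that $y+b(y^2)$ has exactly two critical points, both nondegenerate. Then $K=y+b(x^2+y^2)$ has exactly two critical points, a maximum and a saddle. The level set of the saddle is a line with one loop, and the loop encloses the maximum.

Subtract the saddle value from $K$, translate $y$ accordingly, and rescale. At the saddle, the positive quadrants belong to the inside of the loop and to the upper face. Both negative quadrants belong to the lower face. Apply Lemma 2.1 to the positive quadrants for (a), and to the negative quadrants for (b). ∎

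### A twisted weave on the cylinder

Let $C=\mathbb R\times\mathbb R/2\pi\mathbb Z$, with coordinates $(r,\theta)$. A diffeomorphism $C\cong\mathbb R^2\setminus\{0\}$ embeds $J^1C$ in $\mathbb R^5$, preserving the contact form. Put
$$c=\cos(\theta/2),$$
which is defined up to sign on $C$. Its derivative $c'$ vanishes exactly where $c=\pm1$.

On $r>0$, the only critical point of $(1-\sqrt r/2)\,c$ is a saddle with value $0$ at $(4,\pi)$. Modify the absolute value of this function in two steps.

1. Apply Lemma 2.1 at $(4,\pi)$, so that the new edge separates the quadrants $\{r<4,\ \theta<\pi\}$ and $\{r>4,\ \theta>\pi\}$.
2. Insert $g-2$ bigons in the edge $\{\theta=\pi,\ 2<r<3\}$, using Lemma 2.2(a).

Choose a smooth $a(r)>0$ equal to $|1-\sqrt r/2|$ for $|r-4|\ge\frac12$, and write the modified function as $a\varphi_0$. Then $\varphi_0=|c|$ for $r\notin(2,5)$, and we extend it to $C$ by this formula.

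Choose a smooth $\nu(r)$ equal to $0$ near $(-\infty,5]$ and to $2\pi n$ near $[6,\infty)$. Set
$$\varphi(r,\theta)=\varphi_0(r,\theta-\nu(r)).$$
Then $\varphi=|c|$ for $r\notin(2,6)$. The function $a\varphi$ has exactly $g-2$ critical points, all nondegenerate maxima.

The graph $\Gamma=\{\varphi=0\}$ has $2g-2$ vertices. As an abstract graph it is a line with $g-1$ disjoint doubled edges. Its faces are discs: the $g-2$ bigons, a left face $\Delta_L$, and a right face $\Delta_R$.

### The surface $\Sigma_{g,n}$

Choose $h:[0,11]\to[0,\infty)$, smooth in the interior, such that:

* $h=r^{3/2}/3$ on $[0,6]$, so that $h'=\sqrt r/2$ there;
* $h'>0$ on $(0,9)$, $h''<0$ on $[8,9]$, and $h'<0$ on $(9,11)$;
* $h=(11-r)^{3/2}$ near $11$.

Let $\varepsilon>0$ be small, depending on $g$, $n$ and the auxiliary functions chosen. Define $\Sigma=\Sigma_{g,n}$ by its front, which consists of four graphs over $0\le r\le11$:
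$$T_\pm=h\pm\varepsilon\varphi\quad\text{(top)},\qquad B_\pm=-h\pm\varepsilon|c|\quad\text{(bottom)}.$$
Embeddedness is checked in §3.

The bottom is an annulus. The top is a double cover of an annulus with $2g-2$ branch points. The two are joined along two cusp circles, so $\chi(\Sigma)=2-2g$. Orient the top by the projection to $C$ and the bottom oppositely; this orients $\Sigma$. The values $1$ on the top and $0$ on the bottom form a Maslov potential. Thus $\Sigma$ has genus $g$ and vanishing Maslov class.

## 3. An isotopy to g+1 chords

Choose two more functions on $[6,11]$:

* a smooth convex function $\mu$ with $\mu=0$ on $[6,8]$ and $\mu'>\max|h'|$ on $[9,11]$;
* a function $\eta$, smooth with $0<\eta\le1$ on $[6,11)$, equal to $1$ on $[6,10]$ and to $h$ near $11$.

On $[10,11)$, the ratios $\eta/h$ and $\eta'/h'$ are bounded. For $\lambda\in[0,1]$ put
$$m_\lambda=\varepsilon(1-\lambda+\lambda\sqrt r/2)+\lambda\mu .$$
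Define $\Sigma^\lambda$ by the following front. In (I) and (III), $c$ takes both of its values.

**(I)** For $r\le2$, take $z=\varepsilon c\pm H_\lambda(r,c)$. Here $H_\lambda=h(r-\lambda\varepsilon c)$ for $\lambda\varepsilon c\le r\le1$. On $[1,2]$, cut off the $O(\varepsilon^2)$ Taylor remainder by a fixed function of $r$, so that $H_\lambda=h-\lambda\varepsilon c\sqrt r/2$ near $r=2$.

**(II)** For $2\le r\le6$, take
$$z=h\pm\varepsilon(1-\lambda+\lambda a)\varphi\qquad\text{and}\qquad z=-h\pm\varepsilon(1+\lambda\sqrt r/2)|c|.$$

**(III)** For $6\le r\le11$, take $z=m_\lambda c\pm(h-\lambda\varepsilon\eta c)$.

The formulas agree near $r=2$ and $r=6$. They define a smooth family of Legendrian immersions with $\Sigma^0=\Sigma$.

**Proposition 3.1.** *Every $\Sigma^\lambda$ is embedded, and $\Lambda_{g,n}:=\Sigma^1$ satisfies Theorem A(1).*

*Proof.* A critical point of the difference of two sheets is a double point of the Legendrian if its value is zero, and a Reeb chord otherwise. The degree of a chord is the difference of Maslov potentials, plus the Morse index, minus one [EES].

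*The region $r\le1$.* Parametrize by $(s,\theta)$, with $|s|<2$ and $\theta\in\mathbb R/4\pi\mathbb Z$:
$$r=s^2+\lambda\varepsilon c,\qquad p_r=s/2,\qquad p_\theta=\varepsilon(1-\lambda s/2)c',\qquad z=\varepsilon c+s^3/3 .$$
Two distinct points with the same Lagrangian projection have the same $s$, and their angles differ by $2\pi$. Equality of $p_\theta$ gives $c=\pm1$, so their $z$-coordinates differ. Equality of $r$ then gives $\lambda=0$. So there is never a double point here, and for $\lambda=1$ there is no chord.

*The region $1\le r\le6$.* The values of $p_r$ on top and bottom differ by $2h'+O(\varepsilon)>0$. So only top–top and bottom–bottom pairs matter.

On $[1,2]$, their differences divided by $2\varepsilon$ are $O(\varepsilon)$-close in $C^1$ to $(1\mp\lambda\sqrt r/2)c$. These functions never vanish together with their $\theta$-derivatives, and for $\lambda=1$ they have no critical points.

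On $[2,6]$ both pairs are given by weave functions, so they are embedded. For $\lambda=1$ the bottom pair has no chord. The top pair has the $g-2$ maxima of $a\varphi$, each a chord of degree $1$.

*The region $6\le r\le11$.* There are three types of pairs.

(i) *Same sign $\pm$, opposite values of $c$.* The difference is $2(m_\lambda\mp\lambda\varepsilon\eta)c$. The coefficient of $c$ is positive, because $\sqrt r/2>1\ge\eta$. So there is no double point. For $\lambda=1$ this coefficient has positive derivative: $\eta$ is constant on $[6,10]$, and $\mu'$ dominates $\varepsilon|\eta'|$ on $[10,11]$. So there is no chord.

(ii) *Opposite signs, same value of $c$.* These sheets meet at the cusp edge $r=11$. For $r<11$ their difference $2(h-\lambda\varepsilon\eta c)$ is positive. For $\lambda=1$ a critical point requires $c=\pm1$ and $h'=\pm\varepsilon\eta'$. For small $\varepsilon$ this forces $r=9$. There we find a nondegenerate maximum at $c=-1$ and a nondegenerate saddle at $c=1$. These chords have degrees $2$ and $1$.

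(iii) *Opposite signs, opposite values of $c$.* The difference is $2(h+m_\lambda c)$. A critical point requires $c=\pm1$ and $h'\pm m_\lambda'=0$.

For $c=1$ the difference is positive. For $\lambda=1$ there is no such critical point, since $h'+m_1'>0$ on $[6,11]$.

For $c=-1$, the function $h-m_\lambda$ is positive at $r=6$. Its derivative is positive on $[6,8]$ and negative on $(9,11)$, and its second derivative is negative on $[8,9]$. So it has exactly one critical point in $[6,11)$, a nondegenerate maximum with positive value. This is a saddle of the difference function, and gives one chord of degree $1$. At $r=11$ we have $h-m_\lambda\ne0$ and $h'-m_1'\ne0$.

Thus no $\Sigma^\lambda$ has a double point, and $\Sigma^1$ has $(g-2)+2+1=g+1$ chords, of the stated degrees. ∎

## 4. Counting sheaves

By (T1) we may work with $\Sigma$. We use three standard local facts ([KS], [STZ, §3]).

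* **(F1)** An object $F$ of $\mathcal M$ is locally constant off the front. Along a *wall*, meaning a part of the front consisting of one smooth sheet, $F$ is given by a map from the stalk above to the stalk below. The stalk on the wall is the stalk above. Simplicity means that the cone of this map has one-dimensional total cohomology.
* **(F2)** Where two smooth sheets cross transversely, the square formed by the four adjacent stalks has acyclic total complex.
* **(F3)** For a $C^1$ function $u$, the microsupport of $k_{\{z<u\}}$ off the zero section is the cone over the $1$-jet of $u$.

A *colouring* consists of a rank two local system $\mathcal E$ on $C$, a rank one subsystem $\ell_\Delta\subset\mathcal E|_\Delta$ for each face $\Delta$ of $\Gamma$, and a rank one subsystem $\ell_B\subset\mathcal E|_{\{c\ne0\}}$. We require:

* **(C1)** the lines on the two sides of each edge of $\Gamma$ are distinct;
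* **(C2)** $\ell_\Delta=\ell_B$ wherever $r\notin(2,6)$.

It follows that the two values of $\ell_B$ along $\{c=0\}$ are distinct.

**Proposition 4.1.** *$\mathcal M(\Sigma;k)$ is in bijection with the set of isomorphism classes of colourings.*

*Proof.* **Step 1: from a colouring to a sheaf.** Extend $h$ by zero to a $C^1$ function on $\mathbb R$. Then $T_\pm$ and $B_\pm$ are defined on all of $C$. In the pullback of $\mathcal E$ to $C\times\mathbb R$, let $\mathcal T$ be the subsheaf with stalks
$$\mathcal E\ \text{ for } z<T_-,\qquad \ell_\Delta\ \text{ for } T_-\le z<T_+,\qquad 0\ \text{ for } z\ge T_+ .$$
Define $\mathcal B$ in the same way from $B_\pm$ and $\ell_B$.

Over $2\le r\le6$ we have $B_+<T_-$. Elsewhere the lines agree and $B_\pm\le T_\pm$. Hence $\mathcal B\subset\mathcal T$, with equality for $r\notin(0,11)$. So $F=\mathcal T/\mathcal B$ has compact support, and we extend it by zero to $\mathbb R^3$.

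Away from the vertices, (C1) shows that each of $\mathcal T$ and $\mathcal B$ is locally $k_{\{z<u_1\}}\oplus k_{\{z<u_2\}}$, where $u_1,u_2$ are its two $C^1$ sheets. By (F3), $SS(F)\subset\widehat\Sigma\cup0$, except possibly at a point $v$ of the front where the top sheets branch.

By the involutivity theorem [KS, 6.5.2 and 6.5.4], $SS(F)$ contains either all or none of the connected set $T_v^*\mathbb R^3\setminus(\widehat\Sigma\cup0)$. Near $v$, the sheaf $F=\mathcal T$ is obtained by finitely many cones from sheaves $k_{\{z<u\}}$ with $u$ Lipschitz. Namely, $u$ is either $T_-$, or equals $T_+$ over one sector and $T_-$ elsewhere. These sheaves have microsupport in $\{\tau\ge0\}$, so the first alternative is impossible.

Across each wall, the map of stalks is injective with one-dimensional cokernel or surjective with one-dimensional kernel. So $F$ is simple and belongs to $\mathcal M(\Sigma;k)$.

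**Step 2: from a sheaf to a colouring.** The set $\{B_+<T_-\}\subset C$ is an annulus $r_-(\theta)<r<r_+(\theta)$, bounded by the curves $h(r)=\varepsilon|c|$. It contains $\{2\le r\le6\}$. The bounded components of the complement of the front are:

* $\Omega=\{B_+<z<T_-\}$, which is homotopy equivalent to $C$;
* for each face $\Delta$, the contractible region $\Omega_\Delta=\{\max(T_-,B_+)<z<T_+\}$ over $\Delta\cap\{0<r<11\}$;
* the contractible region $\Omega_B=\{B_-<z<\min(T_-,B_+)\}$ over $\{c\ne0,\ 0<r<11\}$.

The gaps $\{T_-<z<B_+\}$ open out to $r<0$ or $r>11$, so they lie in the unbounded component. Each of $\Omega_\Delta$ and $\Omega_B$ shares exactly one wall with $\Omega$, and that wall is contractible. Their other walls border the unbounded component.

Let $F\in\mathcal M(\Sigma;k)$. It vanishes on the unbounded component. By (F1) its stalks on $\Omega_\Delta$ and $\Omega_B$ are one-dimensional. Shift $F$ so that its stalk on $\Omega_B$ lies in degree $0$. Now apply (F2) three times.

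* Along $B_+=B_-$, it shows that $F|_\Omega$ is a rank two local system in degree $0$, which surjects onto the stalk of $\Omega_B$. This defines $\mathcal E$, and $\ell_B$ is the kernel.
* Along the edges of $\Gamma$, it shows that the stalks of the regions $\Omega_\Delta$ lie in degree $0$ and inject into $\mathcal E$. Their images $\ell_\Delta$ satisfy (C1).
* Along $T_-=B_+$ one of the four stalks is zero, so $0\to\ell_\Delta\to\mathcal E\to\mathcal E/\ell_B\to0$ is exact. This gives (C2) at both ends.

Thus $F$ determines a colouring. Applied to the sheaf of Step 1, this procedure returns the original colouring.

**Step 3: the colouring determines the sheaf.** Let $Z$ be the singular set of the front, which is a finite graph. Let $i:Z\to\mathbb R^3$ and $j:\mathbb R^3\setminus Z\to\mathbb R^3$ be the inclusions. By (F1) and Step 2, $j^{-1}F$ is a sheaf in degree $0$ determined by the colouring. We show that $F\cong j_*j^{-1}F$, with $j_*$ underived.

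A vertical line $V$ is noncharacteristic for $F$ and meets the front in finitely many points. By [KS, 5.4.13], $SS(F|_V)\subset\{\tau\ge0\}$, and the $!$-restriction of $F$ to $V$ is $F|_V[-2]$. Hence the stalk of $F$ at any point equals the stalk just above it. The costalk equals the stalk just below it, shifted by $[-3]$. So $F$ is a sheaf in degree $0$, and all its costalks lie in degree $3$.

Near each point of $\mathbb R^3$, the cone $\widehat\Sigma$ is subanalytic in suitable smooth coordinates. So $F$ is locally constructible [KS, 8.4.2], and $i^!F$ is locally constant off a finite subset of $Z$. On the remaining open arcs its costalks lie in degree $3$, so its stalks lie in degree $2$. At an exceptional point, the triangle relating the costalk, the stalk and the sections over a punctured neighbourhood in $Z$ puts the stalk in degrees $\ge2$.

Thus $\mathcal H^0_Z(F)=\mathcal H^1_Z(F)=0$, which gives $F\cong j_*j^{-1}F$. ∎

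**Proof of Theorem B.** On the universal cover of $C$, the system $\mathcal E$ is constant with fibre $k^2$. Translating a face by $2\pi$ in $\theta$ applies the monodromy $M\in GL_2(k)$ to its line.

Take the lifts of $\Delta_L$ and $\Delta_R$ that meet $\theta=0$ near $r=4$. Let $\ell$ be the line of the first. By (C2), $\ell_B=\ell$ on $|\theta|<\pi$. For $r\ge6$ the lift of $\Delta_R$ is $\{|\theta-2\pi n|<\pi\}$, so by (C2) its line is $M^n\ell$.

Condition (C1) along the two rays, the edge coming from the circle $r=4$, and the new edge at $(4,\pi)$ reads
$$M\ell\ne\ell,\qquad M^n\ell\ne\ell,\qquad M^{n+1}\ell\ne\ell .$$
Each bigon carries an arbitrary line other than $\ell$ and $M\ell$.

The first condition says that $\ell$ is spanned by a cyclic vector of $M$. Such pairs $(M,\ell)$ are classified by $t=\operatorname{tr}M$ and $d=\det M\neq0$, and their automorphisms are scalars. By Cayley–Hamilton, $M^j=U_jM-dU_{j-1}I$. Therefore
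$$M^j\ell=\ell\iff U_j=0\iff M^j\text{ is scalar}.$$
Each bigon contributes a factor $q-1$, which gives the first formula.

Now let $q\equiv1\pmod{n(n+1)}$ and $j\in\{n,n+1\}$. If $M$ has a repeated eigenvalue, it is a Jordan block, and $M^j$ is not scalar because $j\ne0$ in $\mathbb F_q$. Otherwise $M^j$ is scalar exactly when the ratio $\omega\neq1$ of the eigenvalues satisfies $\omega^j=1$.

Since $t^2/d=2+\omega+\omega^{-1}$, this excludes $\lfloor j/2\rfloor$ values of $t^2/d$, all in $\mathbb F_q$. The values excluded by $n$ and by $n+1$ are different, so $n$ values are excluded in total. Every value in $\mathbb F_q$ is taken by exactly $q-1$ pairs $(t,d)$. So $(q-1)(q-n)$ pairs remain. ∎

**Proof of Theorem A(2) and A(3).** Given $n\ne n'$, choose a prime $q\equiv1\pmod{n(n+1)n'(n'+1)}$. The two counts in Theorem B differ, so (T1) gives A(2). The counts are nonzero, so (T1) and (T2) give A(3). ∎

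**Corollary 4.2.** *(a) $\mathcal M(\Lambda_{g,n};\mathbb F_2)\neq\emptyset$ if and only if $n\equiv1\pmod3$.*

*(b) If $(N+1)!$ divides $n$, then $\mathcal M(\Lambda_{g,n};\mathbb F_q)=\emptyset$ for all $q\le N$.*

*Proof.* (a) Over $\mathbb F_2$ we have $d=1$. If $t=0$, then $U_j=0$ for all even $j$. If $t=1$, then $U_j=0$ exactly when $3\mid j$.

(b) For nonscalar $M$, the group $\mathbb F_q[M]^\times/\mathbb F_q^\times$ has order $q-1$, $q$ or $q+1$. So $M^n$ is scalar. ∎

**Remark.** Since $U_3U_4=t(t^2-d)(t^2-2d)$, the count for $\Lambda_{2,3}$ is $(q-1)(q-3)$ for odd $q$ and $(q-1)(q-2)$ for even $q$. So it is not a rational function of $q^{1/2}$. Rutherford and Sullivan [RS3] ask whether augmentation numbers are always such rational functions. This answers the analogous question for sheaf counts; I do not prove that the two counts agree.

## 5. Generating families

**Proposition 5.1.** *For each $g\geq2$ there is a residue class modulo $3$ such that $\Sigma_{g,n}$ has a generating family for all $n$ in that class.*

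This proves Theorem A(4). By (T4) and Corollary 4.2(a), a generating family gives an augmentation, and an augmentation forces $n\equiv1\pmod3$. So the class in Proposition 5.1 is the class of $1$, and (T3) gives the remaining implication.

*Proof.* **Step 1: a complex function with real part $\pm\varphi_0$.** On the branched double cover of $C$, $\pm\varphi_0$ becomes a smooth function $\psi$, odd under the deck involution. We construct a smooth odd function $\psi^*$ such that $\psi+i\psi^*$:

* vanishes only at the branch points;
* equals $\pm\zeta^{3/2}$ near each vertex, for a local coordinate $\zeta$;
* equals $\pm e^{i\theta/2}$ for $r\notin(2,5)$.

Orient the single edges of $\{\varphi_0=0\}$ from the left end of the line to the right end, and the doubled edges oppositely. Every vertex is then a source or a sink. The form $\psi^*d\psi$ descends to $C$ away from the vertices. Along each edge we require it to be positive on vectors pointing to the right of the edge, for the orientation $dr\wedge d\theta$.

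At the two ends, $\psi+i\psi^*=e^{i\theta/2}$ satisfies this requirement. At a vertex, $\psi+i\psi^*=\zeta^{3/2}$ co-orients the three edges in a rotationally symmetric way. Replacing $\zeta$ by $\bar\zeta$ reverses these co-orientations and preserves $\psi$, so one of the two choices works. The requirement is convex in $\psi^*$, so a partition of unity on $C$ produces $\psi^*$.

Put $W=(\psi+i\psi^*)^2:C\to\mathbb C$. Then $|\operatorname{Re}\sqrt W|=\varphi_0$.

**Step 2: a cube root.** The function $e^{-i\theta}W(r,\theta-\nu(r))$ equals $1$ for $r\le2$. Near each zero it is the cube of a local coordinate. So its winding number along every loop avoiding the zeros is divisible by $3$. It therefore has a smooth cube root $P$ with $P=1$ for $r\le2$, and $0$ is a regular value of $P$.

For $r\ge5$ we have $P=\omega_0e^{-i\nu(r)/3}$, where $\omega_0$ is a cube root of unity independent of $n$. Hence, for $n$ in one residue class modulo $3$, we also have $P=1$ for $r\ge6$. Fix such an $n$.

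**Step 3: the family.** Let $f=(3h/2)^{2/3}$, continued affinely beyond the ends of $[0,11]$. Take the usual generating family $S(r,s)=s+S_0(r,s)$ of the unknot $z=\pm h(r)$. Here $S_0$ has compact support, $S=s^3/3-f(r)s$ near $\{s^2\le f(r)\}$, and $\partial_sS>0$ outside that set. Note that $f>1$ on $[2,6]$.

Choose a smooth $\sigma(s)$ equal to $1$ for $s\le-\frac12$ and to $0$ for $s\ge\frac12$. For $w\in\mathbb C$ put
$$\widetilde P=1+\sigma(s)(P-1),\qquad Q=\tfrac12\operatorname{Re}\big(3\widetilde Pw-e^{-i\theta}w^3\big).$$
The critical points of $Q$ in $w$ satisfy $w^2=e^{i\theta}\widetilde P$. The critical values are $\pm\operatorname{Re}(e^{i\theta}\widetilde P^3)^{1/2}$. They equal $\pm\varphi$ where $\widetilde P=P$, and $\pm|c|$ where $\widetilde P=1$. Also $\partial_sQ=O(|w|)$, and it vanishes unless $2\le r\le6$ and $|s|\le\frac12$.

Fix a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given $\varepsilon$, choose a compactly supported cutoff $\chi_1(r,s)$ equal to $1$ near $\operatorname{supp}S_0$. Let it vary so slowly that $\varepsilon|Q\,\partial_s\chi_1|\le\frac14$ for $|w|\le4/\sqrt\varepsilon$. Define
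$$G=s+\chi(\sqrt\varepsilon|w|)\,S_0+\varepsilon\,\chi_1\,\chi(\sqrt\varepsilon|w|/2)\,Q .$$
Then $G=s$ outside a compact set, so $G$ extends over the base $\mathbb R^2$ and is linear at infinity. For small $\varepsilon$ we find its critical points in $(s,w)$.

* If $(r,s)\notin\operatorname{supp}S_0$ or $|w|>2/\sqrt\varepsilon$, then $\partial_sG\ge\frac34-O(\sqrt\varepsilon)>0$.
* Otherwise, if $|w|\ge1/\sqrt\varepsilon$, then $|\nabla_wG|\ge\frac32\varepsilon|\widetilde P-e^{-i\theta}w^2|-O(\sqrt\varepsilon)>0$.
* In the remaining region, $G=S+\varepsilon Q$. The term $\varepsilon\partial_sQ$ is $O(\sqrt\varepsilon)$ and is supported where $|\partial_sS|\ge\frac34$.

So the fibre-critical set is $\{s^2=f(r),\ w^2=e^{i\theta}\widetilde P\}$. It is cut out transversely: at $s=0$ we have $f'\ne0$ and $w\ne0$, while at $w=0$ we have $s\neq0$ and a regular zero of $P$. The critical values are $h\pm\varepsilon\varphi$ for $s=-\sqrt f$ and $-h\pm\varepsilon|c|$ for $s=\sqrt f$. Hence $G$ generates $\Sigma_{g,n}$. ∎

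## 6. Proof of Theorem C

**Construction.** Now let $f=25-(r-6)^2-\theta^2$ on $\mathbb R^2$. Take the front
$$z=r\cos(\theta/2)\pm\varepsilon f^{3/2}$$
over the disc $\{f\ge0\}$, and reduce $\theta$ modulo $2\pi$. Sheets coming from $\theta$ and $\theta-2\pi$ have differentials differing by $2\,d(r\cos(\theta/2))+O(\varepsilon)\ne0$. So for small $\varepsilon$ this is an embedded Legendrian sphere. Its only chord lies at the maximum of $f$.

Near $(5,\pi)$, write the two top sheets as $u\pm\psi$. The function $\psi$ vanishes transversely along $\theta=\pi$, so $x=r-5$ and $y=\psi$ are local coordinates. At $(5,\pi)$, both the height and the $r$-derivative of the top sheets strictly exceed those of the bottom sheets.

Let $\varphi_*$ be the function of Lemma 2.2(b). Replace the top sheets $u\pm|y|$ by $u\pm\varphi^\delta$, where
$$\varphi^\delta=\delta\,\varphi_*(x/\sqrt\delta,\ y/\delta).$$
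The derivatives of $\varphi_*$ are bounded, and $\partial_r\psi=0$ along $\theta=\pi$. So $\varphi^\delta$ and $\partial_r\varphi^\delta$ tend to $0$ uniformly on the modified region as $\delta\to0$. For small $\delta$ no top–bottom chord is created, and the only new chord is the maximum of $\varphi^\delta$.

We have added two branch points. As in §2, the result $\Lambda$ is a torus with vanishing Maslov class. It has two transverse chords.

**The new torus has no sheaves.** Suppose $F\in\mathcal M(\Lambda;k)$, and work over a small disc containing the modification. Above the top sheets $F=0$. Between the top pair and the bottom pair, $F$ is constant, with stalk $E$. Over each face, the stalk between the two top sheets is one-dimensional, and its image in $H^*(E)$ is constant. By (F2), the images from the two sides of an edge are distinct lines. But one edge has the same face on both sides. Hence $\mathcal M(\Lambda;k)=\emptyset$ for every $k$.

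**The two tori of [DR] have sheaves.** The torus $L_{1,0}$ has a front consisting of two graphs $B\le T$ over an annulus, joined along cusp edges. It carries the sheaf $k_{\{B\le z<T\}}$.

The torus $L_{1,1}$ has a front consisting of two graphs $B\le T$ over a disc. They are joined along the outer cusp edge, and equal $\mp|\mathbf x|$ near the centre. This cone is generated by $\langle\mathbf x,e\rangle$, $e\in S^1$. Let $k=\mathbb F_3$, let $\mathcal L$ be the nontrivial rank one local system on $S^1$, and let $\pi$ be the projection forgetting $e$. By [KS, 5.4.4], the sheaf
$$R\pi_*\big(\mathcal L_{\{z\ge\langle\mathbf x,e\rangle\}}\big)$$
has microsupport on the Legendrian lift of the cone. Since $H^*(S^1;\mathcal L)=0$, it is a rank one local system on $\{-|\mathbf x|\le z<|\mathbf x|\}$, extended by zero. Continuing this local system over $\{B\le z<T\}$ gives an element of $\mathcal M(L_{1,1};\mathbb F_3)$.

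By (T1), $\Lambda$ is isotopic to neither torus. ∎

Whether there are infinitely many Legendrian tori with vanishing Maslov class and two Reeb chords is not settled here.
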